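\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\wM}{\widetilde{M}}
\newcommand{\wZ}{\widetilde{Z}}
\newcommand{\wV}{\widetilde{V}}
\newcommand{\wo}{\widetilde{\omega}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Full ball packings of symplectic $4$-manifolds polarized by a fiber and a section}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the ball packing problem for closed symplectic $4$-manifolds whose symplectic class is a
combination of a surface $F$ of positive genus and square zero and a surface $S$ of non-positive square
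meeting $F$ once, provided $S$ is not a sphere of square $0$ or $-1$. For any number of balls of any
sizes, volume is the only obstruction. No K\"ahler structure and no condition on $b^+$ is needed.
A variant for multisections shows that every closed symplectic $4$-manifold has a blow up carrying a
symplectic form which is fully filled by one ball.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\begin{prob}[Ball packing, \cite{Gro85, MP94}] \label{pack-prob}
Let $(M,\omega)$ be a closed connected symplectic $4$-manifold, and let
$B(m) = \{ z \in \mathbb{C}^2 : \pi |z|^2 \leq m \}$. For which $m_1, \ldots, m_k > 0$ is there a
symplectic embedding
\[ B(m_1) \sqcup \ldots \sqcup B(m_k) \hookrightarrow (M,\omega)\,? \]
\end{prob}

\noindent Comparing volumes gives the necessary condition
\begin{equation} \label{vol-eq}
 m_1^2 + \ldots + m_k^2 < [\omega]^2 .
\end{equation}
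We say that $(M,\omega)$ has \textit{unobstructed packings} if \eqref{vol-eq} is also sufficient, for
every $k$. Then the Gromov width of $(M,\omega)$ equals $\sqrt{[\omega]^2}$, that is, a single ball
fills $M$ up to an arbitrarily small volume.

\noindent For $b^+(M) = 1$ the problem was solved through the work of McDuff and
Polterovich~\cite{MP94}, Biran~\cite{Bir97}, McDuff~\cite{McD98} and Li and Liu~\cite{LL01}. Here
Seiberg--Witten theory provides symplectic surfaces in the blow up of $M$, and the balls are enlarged by
inflating along these surfaces. For $b^+(M) > 1$ the relevant invariants vanish. Biran~\cite{Bir99}
still obtained full packings by a large number of equal balls when $[\omega]$ is rational. For large
balls, complete answers were given by Latschev, McDuff and Schlenk~\cite{LMS13}, for one ball in a linear
torus, and by Entov and Verbitsky~\cite{EV16}, for any collection of balls in a K\"ahler torus or K3
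surface. The argument of \cite{EV16}, and that of \cite{LMS13} for the product of two tori of equal area,
rest on K\"ahler geometry. As far as we know, the other available cases with $b^+ > 1$ either derive
from these or can be cut open to a ruled manifold, like a product of two surfaces of very different areas.

\noindent We solve Problem~\ref{pack-prob} for a class of manifolds modelled on Lefschetz fibrations with a
section.

\begin{thm} \label{main-thm}
Let $F$ and $S$ be connected symplectic surfaces in $(M,\omega)$ which meet positively in exactly one
point. Assume that
\begin{itemize}
\item[(i)] $F$ has positive genus and $F^2 = 0$,
\item[(ii)] $S^2 \leq 0$, and $S^2 \leq -2$ if $S$ is a sphere,
\item[(iii)] $[\omega]$ is a real linear combination of $F$ and $S$.
\end{itemize}
Then $(M,\omega)$ has unobstructed packings.
\end{thm}

\noindent The theorem applies to the Thurston--Gompf forms which such a section defines on a surface
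bundle, or on a Lefschetz fibration with irreducible fibers (Corollary~\ref{Lef-cor}). If $S$ meets $F$ several
times we get the same conclusion as soon as $F$ is small.

\begin{thm} \label{multi-thm}
Let $F$ and $S$ be connected symplectic surfaces of positive genus in $(M,\omega)$ which meet positively,
with $F^2 = 0$, $S^2 \leq 0$ and $F.S \geq 1$. Assume that $[\omega]$ is a real linear combination of
$F$ and $S$. Then $\bigsqcup_i B(m_i)$ embeds into $(M,\omega)$ whenever \eqref{vol-eq} holds and
\[ m_i < \frac{[\omega]^2}{2\,\omega(F)} \quad \textit{for all } i. \]
In particular, $(M,\omega)$ has unobstructed packings if $[\omega]^2 \geq 4\,\omega(F)^2$.
\end{thm}

\noindent After blowing up, this configuration can be found in every symplectic $4$-manifold:

\begin{thm} \label{univ-thm}
For every closed connected symplectic $4$-manifold $X$ there is an $l$ such that
$X \# l\,\overline{\mathbb{CP}}{}^2$ carries a symplectic form with unobstructed packings. In particular,
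every finitely presented group is the fundamental group of a closed symplectic $4$-manifold which is
fully filled by one ball.
\end{thm}

\noindent We obtain the surfaces needed for inflation by splitting ruled manifolds off $M$, the symplectic
version of a degeneration to the normal cone. The ruled pieces have $b^+ = 1$, so they contain many curves, and
these can be glued to surfaces in the remaining piece. Gluing of this kind is due to Biran~\cite{Bir99},
who did it once, along a Donaldson surface. Two further points allow us to reach large balls:
\begin{enumerate}[leftmargin=*]
\item The surface produced by one gluing is the input of the next one. For this we need a Gluing Lemma
whose constants depend on numerical data only, and which keeps the intersections with auxiliary surfaces
positive.
\item If a ball is larger than the area of $F$, the fiber through its center becomes a surface of square $-1$ on
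which the class we want to represent is negative. We first represent the reflection of our class in this
surface, and then undo the reflection inside another ruled piece. That a ruled piece over a negative
surface of positive genus has exactly the room needed for a reflection was found by Li and
Usher~\cite{LU06}, on the level of symplectic forms. We work with surfaces instead, so that the balls end up in
the given $(M,\omega)$, and not merely in a cohomologous deformation of it.
\end{enumerate}
The second point resembles the way Ciliberto and Miranda~\cite{CM11} remove negative curves from algebraic
degenerations.

\noindent Section~\ref{method-sec} develops the gluing method, and Section~\ref{pack-sec} proves the three
theorems. We do not solve Problem~\ref{pack-prob} for all $4$-manifolds, and Section~\ref{limits-sec} lists
the neighbouring cases which our argument does not reach.

\vspace{0.2cm}

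\noindent \textbf{Notation.} $(M,\omega)$ is always a closed connected symplectic $4$-manifold. We identify
$H^2$ with $H_2$, and denote a surface and its class by the same letter. A \textit{surface} is closed,
embedded and symplectic, but not necessarily connected. Two surfaces \textit{meet positively} if they are
transversal and all local intersection numbers are $+1$. This includes disjoint surfaces.

\noindent A \textit{blow up} $(\wM,\wo)$ of $(M,\omega)$ in $p_1, \ldots, p_k$ is the symplectic blow up
along disjoint embedded balls $B(\epsilon_i)$ centered at these points. The exceptional spheres are
$E_1, \ldots, E_k$, so $[\wo] = [\omega] - \sum \epsilon_i E_i$. The sizes $\epsilon_i$ are small and play
no role. For $k = 0$ we set $\wM = M$.

\section{The gluing method} \label{method-sec}

\subsection{Ruled pieces} \label{pieces-ssec}

\noindent Let $C \subset M$ be a connected surface. By the symplectic neighborhood theorem a neighborhood of
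$C$ is a disc bundle $\{ r < 2\delta \}$ in a hermitian line bundle $p: L \rightarrow C$ of degree $C^2$, with the
form
\begin{equation} \label{nbhd-eq}
 p^\ast \omega_{|C} + d(r\vartheta).
\end{equation}
Here $r = \pi|\cdot|^2$, and $\vartheta$ is a connection form with fiber integral $1$ and
$d\vartheta = - \frac{C^2}{\omega(C)}\, p^\ast \omega_{|C}$. The symplectic cut at $r = \delta$ is an
$S^2$-bundle $p: Z \rightarrow C$, which we call a \textit{ruled piece} along $C$. It is the union of
$V = \{ r < \delta \} \subset M$ and a symplectic section $C_\infty$. The fibers are symplectic, and
$\omega$-orthogonal to $C$ and to $C_\infty$. We write $f$ for their class.

\noindent We use three standard operations on surfaces.
\begin{itemize}[leftmargin=*]
\item \textit{Straightening.} If $G$ meets $C$ positively, an isotopy of $G$ through surfaces, supported
arbitrarily close to $G \cap C$ and not changing this set, makes $G$ equal to a union of fibers of $p$ near $C$.
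Indeed $G$ can be made $\omega$-orthogonal to $C$ by \cite[Lem.~2.3]{Gom95}, and then a $C^1$-small
perturbation suffices. The same applies along $C_\infty \subset Z$.
\item \textit{Smoothing.} If two surfaces meet positively, their union can be changed near the intersection
points into a surface representing the sum of their classes.
\item \textit{Parallel copies.} If $F^2 = 0$ then a neighborhood of $F$ is a product $F \times D$. If $F$ meets $S$
positively, so do the pairwise disjoint surfaces $F \times \{z\}$ for $z$ close to $0$.
\end{itemize}

\subsection{Curves in blown up ruled pieces}

\noindent Let $Z$ be a ruled piece along a surface $C$ of genus $g \geq 1$. Let $\wZ$ be its blow up in
distinct points $p_1, \ldots, p_k \in C$, using Darboux charts in which the fiber through $p_i$ is a
coordinate line. The strict transform of this fiber is then a symplectic sphere in the class $f - E_i$.
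Denote the canonical class of $\wZ$ by $K$, and set
\[ d(A) := \tfrac{1}{2}(A^2 - K.A). \]

\noindent The only classes of symplectic $(-1)$-spheres in $\wZ$ are the $E_i$ and the $f - E_i$. Indeed, a
sphere maps to $C$ with degree $0$, so its class is $jf - \sum b_i E_i$, and the equations $\sum b_i^2 = 1$
and $2j - \sum b_i = 1$ have no other solutions.

\noindent Our only input from gauge theory is the following consequence of Taubes' theorem~\cite{Tau96}, in
the version for $b^+ = 1$ of \cite{LL99}, and of the wall crossing formula~\cite{LL95}. See also
\cite[Lem.~2.2]{McD98}.

\begin{thm}[Taubes, Li--Liu] \label{Gr-thm}
Let $A \in H_2(\wZ;\mathbb{Z})$ satisfy $A.f > 0$, $0 \leq A.E_i \leq A.f$ for all $i$, and $d(A) \geq 0$.
Then the Gromov invariant of $A$ is $\pm(1 + A.f)^g \neq 0$. Consequently, for every compatible almost
complex structure $J$ and any $d(A)$ points, $A$ is represented by a positive integral combination of simple
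$J$-holomorphic curves whose union contains these points.
\end{thm}

\begin{Def}
A tuple $(g,e;u,v;a_1, \ldots, a_k)$, with integers $g \geq 1$, $e$, $k \geq 0$ and positive rational
numbers $u, v, a_1, \ldots, a_k$, is called \textbf{admissible} if $a_i < v$ for all $i$ and
\[ 2uv - ev^2 - \sum_{i=1}^k a_i^2 > 0. \]
\end{Def}

\noindent If $C^2 = -e$ we attach to such a tuple the class
\[ \alpha := vC + uf - \sum_{i=1}^k a_i E_i \in H_2(\wZ;\mathbb{Q}). \]
Admissibility says that all of
\begin{equation} \label{pos-eq}
 \alpha^2,\quad \alpha.C_\infty = u,\quad \alpha.f = v,\quad \alpha.E_i = a_i,\quad \alpha.(f - E_i) = v - a_i
\end{equation}
are positive. The next lemma is a dimension count of the kind used in \cite{Bir99, LMS13, MO15}. We give the
proof because we must know what $n_0$ depends on.

\begin{lem} \label{curve-lem}
For every admissible tuple there is an integer $n_0 > 0$, depending only on the tuple, with the following
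property. Let $\wZ$ be as above, with $C$ of genus $g$ and $C^2 = -e$. Let $\cD \subset \wZ$ be the union of
$C_\infty$, the spheres $E_i$ and $f - E_i$, and finitely many fibers disjoint from the blown up balls. Then
for every positive multiple $n$ of $n_0$ the class $n\alpha$ is represented by a connected surface which meets
each component of $\cD$ positively and avoids the double points of $\cD$.
\end{lem}
\begin{proof}
By \eqref{pos-eq} we can choose $n_0$ such that for all its positive multiples $n$ the class $A = n\alpha$ is
integral, $d(A) > 0$, and $A - K$ is positive on $C_\infty$, $f$, $E_i$ and $f - E_i$. These conditions only
involve the tuple.

\noindent The components of $\cD$ intersect $\omega$-orthogonally, so there are compatible almost complex
structures making all of them holomorphic. Let $J$ be generic among these. A simple $J$-curve which is not
a component of $\cD$ has injective points outside $\cD$, where $J$ can be varied freely. Hence all such
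curves are regular \cite[Ch.~3]{MS12}. If one of them has class $c$ and a domain of genus $\gamma$, it moves
in a family of real dimension $2\iota$, where $\iota := -K.c + \gamma - 1 \geq 0$. By the adjunction
inequality $\iota \leq d(c)$, with equality iff the curve is embedded.

\noindent Such a curve has $c^2 \geq 0$. Otherwise $d(c) \geq 0$ gives $K.c \leq c^2 \leq -1$, and by
adjunction the curve is an embedded $(-1)$-sphere. It would then be homologous to a component of $\cD$,
contradicting positivity of intersections.

\noindent Choose $d(A)$ generic points outside $\cD$, so that each curve as above passes through at most
$\iota$ of them. By Theorem~\ref{Gr-thm} we can write
\[ A = D + P, \qquad P = \sum_j n_j c_j, \quad n_j \geq 1, \]
where $D$ is a non-negative combination of components of $\cD$, and the $c_j$ are distinct simple curves, not
contained in $\cD$, whose union contains all the points. Therefore
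\begin{equation} \label{count-eq}
 d(A) \leq \sum_j \iota_j \leq \sum_j d(c_j) \leq d(P).
\end{equation}
The last inequality holds because all terms are non-negative in
\[ d(P) = \sum_j n_j d(c_j) + \sum_j \binom{n_j}{2} c_j^2 + \sum_{i<j} n_i n_j\, c_i.c_j . \]
On the other hand
\[ 2\,(d(A) - d(P)) = P.D + (A - K).D, \]
which is positive unless $D = 0$. So $D = 0$, and equality holds throughout \eqref{count-eq}. This means that the
$c_j$ are embedded and pairwise disjoint, and that $n_j = 1$ whenever $c_j^2 > 0$. Since $A^2 > 0$, one of
them, say $c_1$, has positive square. Its orthogonal complement is negative definite because
$b^+(\wZ) = 1$. Hence there are no other $c_j$, and $c_1$ is a connected embedded $J$-curve in the class $A$.

\noindent Finally, the embedded curves of class $A$ through the $d(A)$ points are isolated. Being tangent to
$\cD$ and passing through one of its double points are conditions of real codimension $2$, so they do not
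occur for generic $J$ and generic points. Transversal intersections of $J$-curves are positive.
\end{proof}

\subsection{The Gluing Lemma}

\begin{lem}[Gluing Lemma] \label{glue-lem}
Let $(g,e;u,v;a_1, \ldots, a_k)$ be admissible, and let $n$ be a positive multiple of the integer $n_0$ of
Lemma~\ref{curve-lem}. Suppose we are given, in $(M,\omega)$,
\begin{itemize}
\item[(i)] a connected surface $C$ of genus $g$ with $C^2 = -e$,
\item[(ii)] a surface $G$ meeting $C$ positively in $nu$ points, such that each component of $G$ meets $C$,
\item[(iii)] a surface $H$ meeting $C$ and $G$ positively, with $C \cap G \cap H = \emptyset$,
\item[(iv)] distinct points $p_1, \ldots, p_k \in C \setminus G$, which may lie on $H$.
\end{itemize}
Then, after straightening $H$ near $H \cap C$, there is a blow up $\wM$ in $p_1, \ldots, p_k$ in which the strict
transform $\widetilde{H}$ of $H$ is a surface, and there is a connected surface $\Theta \subset \wM$ in the class
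\[ G + n\Big(vC - \sum_{i=1}^k a_i E_i\Big) \]
which meets $\widetilde{H}$ positively. Moreover $\Theta^2 > G^2$.
\end{lem}
\begin{proof}
Straighten $G$ and $H$ along $C$, and choose $\delta$ so small that they intersect $\{ r < 2\delta \}$ in
pairwise distinct fibers. Let $Z = V \cup C_\infty$ be the ruled piece. Blow up small balls in $V$ around the
$p_i$, in charts in which the fiber through $p_i$ is a coordinate line. We choose each ball disjoint
from all other fibers over points of $(G \cup H) \cap C$ and over the $p_j$. This yields $\wM$ and $\wZ$, with a
common open subset $\wV = \wZ \setminus C_\infty$.

\noindent Let $\cD \subset \wZ$ consist of $C_\infty$, the spheres $E_i$ and $f - E_i$, and the fibers over the
remaining points of $H \cap C$. Then $\widetilde{H} \cap \wV \subset \cD$. Lemma~\ref{curve-lem} gives a connected
surface $\Theta^\prime \subset \wZ$ in the class $n\alpha$ which meets the components of $\cD$ positively. It
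intersects $C_\infty$ in $nu$ points, none of which is a double point of $\cD$.

\noindent Next we match these points with the $nu$ points of $C_\infty$ lying over $G \cap C$, which are not
double points of $\cD$ either. The complement of the double points in $C_\infty$ is connected. So there is a
Hamiltonian $h_t$ with compact support in this complement whose time-one map takes the first set of points to the
second. Extend it to $\wZ$ as $\chi(r) \cdot p^\ast h_t$, where the cut-off function $\chi$ is supported near
$C_\infty$ and equals $1$ on a smaller neighborhood. Since the fibers are $\omega$-orthogonal to $C_\infty$, the
flow of the extension preserves $C_\infty$ and restricts to the flow of $h_t$. It is the identity near the other
components of $\cD$. Replace $\Theta^\prime$ by its image under the time-one map, and straighten it along
$C_\infty$.

\noindent Near $C_\infty$, the surface $\Theta^\prime$ now consists of the fibers over $G \cap C$. Hence
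\[ \Theta := (\Theta^\prime \cap \wV) \cup (G \setminus V) \]
is a smooth symplectic surface in $\wM$. It is connected because $\Theta^\prime \cap \wV$ is connected and each
component of $G$ meets $C$. It meets $\widetilde{H}$ positively: inside $\wV$ by construction, and outside by
(iii).

\noindent The difference $\Theta - G$ is a cycle with compact support in $\wV$. Its class in $\wZ$ is
$n\alpha - nuf = n(vC - \sum a_i E_i)$. Since $H_2(\wV) \rightarrow H_2(\wZ)$ is injective, this is also its
class in $\wV$, hence in $\wM$. Finally $\Theta^2 = G^2 + n^2 \alpha^2 > G^2$.
\end{proof}

\begin{rem} \label{refl-rem}
For $e = 1$ and $k = 0$ admissibility means $v < 2u$. So we can get arbitrarily close to the ray of
$G + 2(G.C)\,C$, the reflection of $G$ in $C$. This is the range of \cite[Thm.~1.1]{LU06}. For $v > u$ the
surface $\Theta$ has negative intersection number with $C$. There is no contradiction, as $C$ was not
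included in $\cD$.
\end{rem}

\begin{rem} \label{iter-rem}
Since $n_0$ depends only on the tuple, we can fix one $n$ for finitely many applications of the Gluing Lemma
before constructing any surface or blow up.
\end{rem}

\subsection{Packings from surfaces}

\noindent We recall how deformations of a blow up produce packings.

\begin{thm}[McDuff--Polterovich \cite{MP94}, McDuff \cite{McD98}] \label{down-thm}
Let $\wo_\lambda$, $0 \leq \lambda \leq \lambda_0$, be a smooth family of symplectic forms on $\wM$ such that
$(\wM,\wo_0)$ is a blow up of $(M,\omega)$ and
\[ [\wo_\lambda] = [\omega] - \sum_i m_i(\lambda) E_i \quad \textit{for all } \lambda. \]
Then $\bigsqcup_i B(m_i)$ embeds into $(M,\omega)$ whenever $m_i < m_i(\lambda_0)$ for all $i$.
\end{thm}

\noindent Indeed, the exceptional spheres persist along the family. Blowing them down gives a family of
cohomologous forms on $M$, to which Moser's theorem applies. We combine this with inflation along two surfaces, the
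second of which absorbs the irrational part of $[\omega]$.

\begin{prop} \label{infl-prop}
Let $(\wM,\wo)$ be a blow up of $(M,\omega)$, and let $\Theta, F_0 \subset \wM$ be connected surfaces which
meet positively, with $\Theta^2 > 0$ and $F_0^2 = 0$. Assume that
\[ [\omega] - \sum_i m_i^\prime E_i = \sigma\, \Theta + \tau F_0 \]
for real numbers $\sigma, \tau > 0$. Then $\bigsqcup_i B(m_i)$ embeds into $(M,\omega)$ whenever
$m_i < m_i^\prime$ for all $i$.
\end{prop}
\begin{proof}
Choose $\lambda_0$ such that $m_i < (\epsilon_i + \lambda_0 m_i^\prime)/(1 + \lambda_0)$ for all $i$. Straighten
$F_0$ along $\Theta$, and take a neighborhood \eqref{nbhd-eq} of $\Theta$ which $F_0$ intersects in fibers. Let
$\phi(r)$ be non-decreasing, equal to $-1$ near $r = 0$ and to $0$ for $r \geq \delta$. Then
\[ \rho := d(\phi(r)\vartheta) = \phi^\prime(r)\, dr \wedge \vartheta
   - \phi(r) \frac{\Theta^2}{\wo(\Theta)}\, p^\ast \wo_{|\Theta} \]
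is a closed form on $\wM$ in the class $\Theta$, and both of its coefficients are non-negative. So
$\eta_\lambda := \wo + \lambda\sigma\rho$ is symplectic and positive on $F_0$, for all $\lambda \geq 0$.

\noindent Since $F_0^2 = 0$ there is a smooth fibration $q$ of a neighborhood of $F_0$ over a disc, with central
fiber $F_0$. After shrinking the disc all fibers are $\eta_\lambda$-symplectic for
$0 \leq \lambda \leq \lambda_0$. Orient the disc as a normal disc of $F_0$, and let $\nu \geq 0$ be a compactly
supported $2$-form on it with integral $1$. Then $q^\ast\nu$ is closed, lies in the class $F_0$, and satisfies
$(q^\ast\nu)^2 = 0$ and $\eta_\lambda \wedge q^\ast\nu \geq 0$. Therefore
\[ \wo_\lambda := \frac{\eta_\lambda + \lambda\tau\, q^\ast\nu}{1 + \lambda}, \qquad 0 \leq \lambda \leq \lambda_0, \]
is symplectic, with class $[\omega] - \sum_i \frac{\epsilon_i + \lambda m_i^\prime}{1 + \lambda} E_i$. Now apply
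Theorem~\ref{down-thm}.
\end{proof}

\section{Packings of fibered $4$-manifolds} \label{pack-sec}

\noindent In Theorems~\ref{main-thm} and \ref{multi-thm} the coefficient of $S$ in $[\omega]$ is
$\omega(F)/F.S > 0$. Both statements are invariant under scaling, so we assume
\[ [\omega] = aF + S, \qquad N := F.S, \qquad e := -S^2 \geq 0. \]
Then $\omega(F) = N$ and $[\omega]^2 = 2aN - e$. We write $g_F$ and $g_S$ for the genera of $F$ and $S$.

\subsection{Small fibers: proof of Theorem~\ref{multi-thm}}

\subsubsection{The numerical data}

Set $h := [\omega]^2/2N = a - e/2N$. We are given $m_i < h$ with $\sum m_i^2 < 2Nh$. Choose rational numbers
$m_i^\prime > m_i$ and $y < h$ such that
\[ m_i^\prime < y \quad \text{and} \quad \sum_i (m_i^\prime)^2 < 2Ny, \]
and then a rational number $x$ with $e/2N < x < a - y$. The two tuples
\[ (g_S, e;\, xN, 1) \qquad \text{and} \qquad (g_F, 0;\, N, y;\, m_1^\prime, \ldots, m_k^\prime) \]
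are admissible. Fix a common multiple $n$ of their integers $n_0$ such that $nx \in \mathbb{Z}$.

\subsubsection{Gluing along $S$}

Take $nx + 2$ parallel copies of $F$. Call two of them $F_0$ and $F_1$, and let $G$ be the union of the others.
Apply the Gluing Lemma~\ref{glue-lem} to the first tuple, with $C = S$ and $H = F_0 \cup F_1$. We obtain a
connected surface $\Theta_1 \subset M$ of positive square in the class $n(xF + S)$. It meets each of $F_0$ and
$F_1$ positively, in $nN$ points.

\subsubsection{Gluing along a fiber}

Apply the Gluing Lemma to the second tuple, with $C = F_1$, $G = \Theta_1$, $H = F_0$ and any distinct points
$p_i \in F_1 \setminus \Theta_1$. We obtain a blow up $\wM$ and a connected surface $\Theta \subset \wM$ of
positive square in the class
\[ n\Big((x + y)F + S - \sum_i m_i^\prime E_i\Big), \]
which meets $F_0$ positively.

\subsubsection{The packing}

We have
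\[ [\omega] - \sum_i m_i^\prime E_i = \frac{1}{n}\, \Theta + (a - x - y) F_0, \qquad a - x - y > 0. \]
So Proposition~\ref{infl-prop} embeds the balls $B(m_i)$. If $[\omega]^2 \geq 4\,\omega(F)^2$ then
$\sqrt{[\omega]^2} \leq h$, and $m_i < h$ follows from \eqref{vol-eq}. This proves Theorem~\ref{multi-thm}.
\hfill $\Box$

\subsection{Large fibers: proof of Theorem~\ref{main-thm}}

Now $N = 1$. If $S$ is a sphere we smooth the union of $S$ and a parallel copy of $F$. The result is a connected
surface of genus $g_F \geq 1$ and square $S^2 + 2 \leq 0$. It still meets $F$ positively in one point, and
together with $F$ it spans the same subspace of $H_2(M;\mathbb{R})$. So we may assume $g_S \geq 1$.

\noindent If $[\omega]^2 \geq 4$ the claim is contained in Theorem~\ref{multi-thm}. Assume therefore that
$[\omega]^2 = 2a - e < 4$. Given $m_1, \ldots, m_k$ satisfying \eqref{vol-eq}, choose rational numbers
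$m_i^\prime > m_i$, all different from $1$, with $\sum (m_i^\prime)^2 < 2a - e$. Then $m_i^\prime < 2$ for all $i$.

\subsubsection{The negative fibers}

The class $[\omega] - \sum m_j^\prime E_j$ has intersection number $1 - m_i^\prime$ with the strict transform
$F - E_i$ of a fiber through the $i$th point. Let
\[ I := \{ i : m_i^\prime > 1 \} \]
be the set of indices for which this number is negative. It may be empty.

\subsubsection{The reflected class}

For a small rational $\varepsilon > 0$ set
\[ a_i := \begin{cases} 2 - m_i^\prime - \varepsilon & \text{if } i \in I, \\
                        m_i^\prime & \text{if } i \notin I, \end{cases}
   \qquad t_i := m_i^\prime - a_i, \qquad t := \sum_{i \in I} t_i . \]
If $\varepsilon$ is small enough then $0 < a_i < 1$ for all $i$. For $i \in I$ we have
\begin{equation} \label{t-eq}
 0 < t_i = 2(1 - a_i) - \varepsilon < 2(1 - a_i)
\end{equation}
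and $(m_i^\prime)^2 - a_i^2 = (2 - \varepsilon)\, t_i$. Hence
\[ 2(a - t) - e - \sum_i a_i^2 = 2a - e - \sum_i (m_i^\prime)^2 - \varepsilon t, \]
and we fix $\varepsilon$ so small that this number is positive. Then there is a rational $x < a - t$ with
\begin{equation} \label{x-eq}
 2x - e - \sum_i a_i^2 > 0.
\end{equation}
Since $e \geq 0$ this forces $x > 0$. By \eqref{x-eq} and \eqref{t-eq} the tuples
\[ (g_S, e;\, x, 1;\, a_1, \ldots, a_k) \qquad \text{and} \qquad (g_F, 1;\, 1 - a_i, t_i), \quad i \in I, \]
are admissible. As in Remark~\ref{iter-rem} we fix a common multiple $n$ of their integers $n_0$.

\subsubsection{Gluing along $S$}

Take pairwise disjoint parallel copies of $F$: one called $F_0$, one called $F_i$ for each $i \in I$, and $nx$
further ones, whose union is $G$. Set $H := F_0 \cup \bigcup_{i \in I} F_i$. For $i \in I$ let $p_i$ be the point
$F_i \cap S$. For $i \notin I$ choose distinct points $p_i \in S \setminus (G \cup H)$.

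\noindent The Gluing Lemma, applied to the first tuple and $C = S$, yields a blow up $\wM$ and a connected
surface $\Theta_0 \subset \wM$ of positive square in the class
\[ n\Big(xF + S - \sum_i a_i E_i\Big). \]
The strict transform of $H$ is the disjoint union of $F_0$ and of surfaces $C_i$, $i \in I$, of genus $g_F$ and
class $F - E_i$. Thus $C_i^2 = -1$. The surface $\Theta_0$ meets $F_0$ and the $C_i$ positively, and
$\Theta_0.C_i = n(1 - a_i)$.

\subsubsection{Gluing along the negative fibers}

We now go through the indices $i \in I$ one at a time. At the index $i$ we apply the Gluing Lemma in $\wM$, with
no points to blow up, to the tuple $(g_F, 1; 1 - a_i, t_i)$. We take $C = C_i$, for $G$ the surface constructed
last, and for $H$ the union of $F_0$ and of those $C_j$ which come later in the list.

\noindent The hypotheses hold at each step. The surface $H$ is disjoint from $C_i$, so it is not moved. The
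previous step guarantees that $G$ is connected and meets $C_i$ and $H$ positively. Finally $G.C_i$ is still
$n(1 - a_i)$, because the earlier steps only added multiples of surfaces $C_j$ disjoint from $C_i$.

\noindent The step adds $nt_i (F - E_i)$ to the class. Since $a_i + t_i = m_i^\prime$ we end with a connected
surface $\Theta \subset \wM$ of positive square in the class
\[ n\Big((x + t)F + S - \sum_i m_i^\prime E_i\Big), \]
which meets $F_0$ positively.

\subsubsection{The packing}

We have
\[ [\omega] - \sum_i m_i^\prime E_i = \frac{1}{n}\, \Theta + (a - x - t) F_0, \qquad a - x - t > 0, \]
and Proposition~\ref{infl-prop} embeds the balls $B(m_i)$. This proves Theorem~\ref{main-thm}. \hfill $\Box$

\begin{rem}
For one ball in a product of two surfaces of positive genus and area $1$, the limiting values are
$m_1 = \sqrt{2}$, $a_1 = 2 - \sqrt{2}$, $t = 2\sqrt{2} - 2$ and $x = 3 - 2\sqrt{2}$. For the product complex
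structure the curve $F - E_1$ prevents any K\"ahler blow up of size greater than $1$.
\end{rem}

\subsection{Lefschetz fibrations and pencils}

\noindent All Lefschetz fibrations below have connected fibers. We use the following form of the Thurston--Gompf
construction.

\begin{thm}[Gompf, {\cite[Thm.~10.2.18 and its proof]{GS99}}] \label{Gompf-thm}
Let $M \rightarrow \Sigma$ be a Lefschetz fibration of a closed oriented $4$-manifold with regular fiber $F$, and
let $\zeta \in H^2(M;\mathbb{R})$ be positive on every component of every fiber. Let finitely many sections be
given. Then for all sufficiently large $a$ the class $\zeta + aF$ contains a symplectic form for which the fibers
and the given sections are symplectic, with their natural orientations.
\end{thm}

\begin{cor} \label{Lef-cor}
Let $M \rightarrow \Sigma$ be a surface bundle, or a Lefschetz fibration with irreducible fibers, whose regular
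fiber $F$ has positive genus. Let $S$ be a section with $S^2 \leq 0$, and with $S^2 \leq -2$ if
$\Sigma$ is a sphere. Then there are symplectic forms on $M$ with class in $\mathbb{R}F + \mathbb{R}S$ for which
$F$ and $S$ are symplectic and meet positively, and every such form has unobstructed packings.
\end{cor}
\begin{proof}
Apply Theorem~\ref{Gompf-thm} with $\zeta = S$, and then Theorem~\ref{main-thm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{univ-thm}]
After perturbing and rescaling we may assume that the symplectic class of $X$ is integral. By
Donaldson~\cite{Don99}, $X$ has a Lefschetz pencil with symplectic fibers dual to an arbitrarily large multiple
of this class. So we may assume that the fibers are connected of positive genus, and that there are $N \geq 2$
base points. Each component of a singular fiber has positive area. Therefore it intersects the regular fibers, that is, it
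contains a base point.

\noindent Blowing up the base points gives a Lefschetz fibration over $S^2$ with $N$ disjoint sections of square
$-1$. Blow up one more point on each of these sections, choosing the points in distinct regular fibers. We obtain
a Lefschetz fibration on $M = X \# 2N\, \overline{\mathbb{CP}}{}^2$ with disjoint sections $S_1, \ldots, S_N$ of
square $-2$.

\noindent The class $\zeta := S_1 + \ldots + S_N$ is positive on the components of the old singular fibers,
because they contained base points. On the two components of each new singular fiber it takes the values $1$ and
$N - 1$. By Theorem~\ref{Gompf-thm} there is a symplectic form $\omega$ in the class $\zeta + aF$, for some
$a \geq 2N + 1$, for which the fibers and the $S_j$ are symplectic.

\noindent Smooth the union of $S_1, \ldots, S_N$ and of one regular fiber. The result is a connected surface $S$ of
positive genus in the class $\zeta + F$, so $S^2 = -2N + 2N = 0$. It meets another regular fiber $F$ positively in
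$N$ points. Furthermore $[\omega] = S + (a - 1)F$, and
\[ [\omega]^2 = 2(a - 1)N \geq 4N^2 = 4\,\omega(F)^2 . \]
So $(M,\omega)$ has unobstructed packings by Theorem~\ref{multi-thm}.

\noindent The last statement follows because blowing up does not change the fundamental group, and every finitely
presented group is the fundamental group of a closed symplectic $4$-manifold \cite{Gom95}.
\end{proof}

\section{Limits of the method} \label{limits-sec}

\subsection{Spherical sections}

Theorem~\ref{main-thm} is false for a sphere $S$ of square $0$. In $F \times S^2$ with a product form, Gromov's
argument~\cite{Gro85} bounds the size of every ball by the area of $S^2$, however large the area of $F$ is. We have
not treated spheres of square $-1$, for which smoothing $S \cup F$ produces a section of square $+1$.

\subsection{Sections of positive square and multisections}

The Gluing Lemma itself allows $S^2 > 0$. But in both proofs of Section~\ref{pack-sec} we used $S^2 \leq 0$ to know
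that the number $nx$ of parallel fibers is positive. For $F.S \geq 2$ the first gluing along $S$ only accommodates
balls of size less than $\omega(F)/F.S$, while the reflection only becomes available beyond the size $\omega(F)$.
Because of this gap we have no complete answer for multisections with $[\omega]^2 < 4\,\omega(F)^2$.

\subsection{Other symplectic classes}

Each gluing increases the self-intersection, whereas a full packing needs surfaces whose rays approach a ray of
square zero. So the construction has to start from surfaces of almost vanishing square, here the parallel copies of
$F$, and it stays in the span of the surfaces along which we glue. To treat an arbitrary Thurston--Gompf form in this
way one would need a supply of surfaces of non-positive square in the other directions of $H_2(M)$.

\end{document}
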